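\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\da}{\partial_\alpha}
\newcommand{\CC}{\mathcal{C}}

\title{Polynomial bounds for $\alpha$-degeneracy.\\ Excluding an induced biclique and an induced tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott, Seymour and Spirkl showed that if a graph has no induced copy of a fixed forest $H$, and no $K_{t,t}$ subgraph, then some vertex has degree at most polynomial in $t$. We strengthen this by forbidding $K_{t,t}$ only as an \emph{induced} subgraph: there is then a vertex whose neighbourhood has stability number at most polynomial in $t$. For every tree, the exponent we obtain is optimal up to an absolute constant factor. No bound at all was known for general forests, and this settles a question of Bla\v{z}ej, Gollin, Hons, Masa\v{r}\'ik, Milani\v{c}, Rz\c{a}\.zewski, Such\'y and Wesolek. We also reduce the exponent in the original theorem to $|H|-2$ for every tree $H$ with at least five vertices, which is within a factor of two of optimal.
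\end{abstract}

\section{Introduction}

The Gy\'arf\'as--Sumner conjecture~\cite{gyarfas,sumner} predicts that, once an induced forest is forbidden, large cliques are the only cause of large chromatic number. With bicliques in place of cliques, much more is known. Kierstead and Penrice~\cite{kp}, extending a theorem of R\"odl, bounded the degeneracy. The bound was made polynomial for paths by Bonamy et al.~\cite{bonamy}, and for all forests by Scott, Seymour and Spirkl~\cite{sss}:

\begin{thm}\label{sss}
Each forest $H$ has a constant $c$ such that $\partial(G)\le t^c$ whenever $G$ is $H$-free and has no $K_{t,t}$ subgraph.
\end{thm}
(Throughout, \emph{$H$-free} means having no \emph{induced} copy of $H$. The \emph{degeneracy} $\partial(G)$ is the largest minimum degree of a non-null induced subgraph of $G$.) Hunter, Milojevi\'c, Sudakov and Tomon~\cite{hmst} found the order of magnitude of the exponent:

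\begin{thm}\label{hmst}
There is an absolute constant $C$ such that, for every tree $H$ and all sufficiently large $t$, \ref{sss} holds with $c=C|H|$.
\end{thm}

Forbidding $K_{t,t}$ as a subgraph forbids large cliques as well. What survives if we only assume that $G$ is $K_{t,t}$-free? Now all degrees may be large, but we can still hope for a vertex with no large stable set in its neighbourhood. The \emph{$\alpha$-degeneracy} $\da(G)$ is the least $d\ge 0$ such that every non-null induced subgraph of $G$ has a vertex whose neighbourhood in that subgraph has stability number at most $d$. (Ye and Borodin~\cite{ye} call this the inductive independence number.) Bla\v{z}ej et al.~\cite{blazej} asked:

\begin{thm}\label{question}
{\bf Question: } Which graphs $H$ have the property that, for each $t$, the graphs that are both $H$-free and $K_{t,t}$-free have bounded $\alpha$-degeneracy?
\end{thm}
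Graphs of large girth and large minimum degree show that $H$ must be a forest. Bla\v{z}ej et al.\ proved a polynomial bound when $H$ is a star with every edge subdivided once. When $H$ is a path, the property follows from a theorem of Hajebi and Spirkl~\cite{hs} on tree-independence number, with a bound that is far from polynomial. Our main result says that every forest has the property, with a polynomial bound:

\begin{thm}\label{main}
Let $H$ be a forest, with a bipartition in which one part has $p\ge1$ vertices. There exists $c$ such that $\da(G)\le ct^{p+5}$ for every $t\ge 1$ and every graph $G$ that is $H$-free and $K_{t,t}$-free.
\end{thm}

This contains \ref{sss}. Indeed, Fox and Sudakov~\cite{fs} proved that an $H$-free graph with no $K_{t,t}$ subgraph and with stability number at most $a$ has at most $(a+t)^{C}$ vertices, where $C$ depends only on $H$; and we may apply this to the neighbourhood given by \ref{main}.

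For a tree $H$, with $p$ the size of its smaller colour class, we will see that the exponent in \ref{main} cannot be less than $(p-2)/2$. If the other colour class is large enough in terms of $p$, the exponent cannot be less than $p-2$. (For the subdivided stars above, the exponent $p-1$ of~\cite{blazej} is better than ours.)

In fact we prove an unbalanced form of \ref{main}, linear in the larger side of the biclique:

\begin{thm}\label{Kst}
For $H,p$ as in \ref{main}, there exists $c$ such that $\da(G)\le cs^{p+4}t$ whenever $1\le s\le t$ and $G$ is $H$-free and $K_{s,t}$-free.
\end{thm}
The same proof shows that, when a tree is excluded, $\alpha$-degeneracy is controlled by the induced bipartite subgraphs, with an exponent that does not depend on the tree:

\begin{thm}\label{bip}
Let $H$ be a tree and $D\ge1$ an integer. If $G$ is $H$-free and all its induced bipartite subgraphs have degeneracy at most $D$, then $\da(G)\le (2|H|)^{13}D^6$.
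\end{thm}

Lastly, we return to ordinary degeneracy, and sharpen \ref{hmst}:

\begin{thm}\label{ordinary}
For every tree $H$ with at least five vertices, there exists $c$ such that $\partial(G)\le ct^{|H|-2}$ whenever $G$ is $H$-free and has no $K_{t,t}$ subgraph.
\end{thm}
For comparison, the bound for dense graphs in~\cite[Theorem 2.1]{hmst} has exponent $8|H|+20$. For no tree can the exponent in \ref{ordinary} be less than $(|H|-2)/2$. We have not determined the exact exponent in either \ref{main} or \ref{ordinary}.

Graphs are finite and simple, $|G|$ means $|V(G)|$, and $N(v)$ is the set of neighbours of $v$. For $X\subseteq V(G)$, we write $\alpha(X)$ for the size of a largest stable subset of $X$; we will often use that $\alpha(X\cup Y)\le\alpha(X)+\alpha(Y)$. Two vertices \emph{touch} if they are equal or adjacent. For $A,B\subseteq V(G)$, not necessarily disjoint, $e(A,B)$ is the number of pairs in $A\times B$ that touch. We say that $A,B$ \emph{touch} if $e(A,B)>0$, and otherwise they are \emph{anticomplete}.

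\section{Edges between stable sets}

The proof of \ref{Kst} occupies this section and the next two. Here we extract what we need from the absence of a biclique. We start with a lemma that will also be used for \ref{ordinary}. It is close to a theorem of Fox, Nenadov and Pham~\cite{fnp} (see also~\cite{no}), and its proof uses the tree-indexed random walk familiar from work on Sidorenko's conjecture.

\begin{thm}\label{walk}
Let $H$ be a tree with $h\ge2$ vertices. Let $G$ be a non-null graph with no isolated vertex, such that $e(N(u),N(v))\le 2|N(u)||N(v)|/h^2$ for all $u,v\in V(G)$, possibly equal. Then $G$ has an induced copy of $H$.
\end{thm}
\Proof
Choose a root of $H$, and map it to a random vertex of $G$, chosen with probability proportional to its degree. Working away from the root, map each other vertex of $H$ to a uniformly random neighbour of the image of its parent, making these choices independently. Each homomorphism $\phi$ from $H$ to $G$ occurs with probability
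$$\frac{1}{2|E(G)|}\prod_{x\in V(H)}\deg_G(\phi(x))^{1-\deg_H(x)},$$
and this does not depend on the root.

Let $x,y\in V(H)$ be distinct and nonadjacent, and take the root in the interior of the path of $H$ between them. Given the images of the interior vertices of this path, $\phi(x)$ and $\phi(y)$ are independent, and each is uniform on the neighbourhood of some vertex. So they touch with probability at most $2/h^2$. There are fewer than $h^2/2$ such pairs $\{x,y\}$, and so with positive probability $\phi$ gives an induced copy of $H$. This completes the proof of \ref{walk}.~\bbox

Let $h\ge2$ and $s,k\ge1$ be integers. We call $G$ \emph{$(h,s,k)$-sparse} if
\begin{itemize}
\item for every stable set $A$ with $|A|\le 2h^2s$, the set of vertices with at least $s$ neighbours in $A$ has stability number at most $k$; and
\item $e(A,B)\le k(|A|+|B|)$ for all stable sets $A,B$.
\end{itemize}
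We need the Sauer--Shelah lemma~\cite{sauer,shelah}: if $\mathcal F$ is a family of more than $\sum_{i<p}\binom{|A|}{i}$ subsets of a set $A$, then there exists $T\subseteq A$ with $|T|=p$ such that every subset of $T$ equals $T\cap F$ for some $F\in\mathcal F$.

\begin{thm}\label{sparse}
Let $H,p$ be as in \ref{main}, and let $1\le s\le t$. Put $h=|H|+1$, $a=2h^2s$ and $k=6h^5a^{p-1}t$. If $G$ is $H$-free and $K_{s,t}$-free, then $G$ is $(h,s,k)$-sparse.
\end{thm}
\Proof
Let $k'=k/(2h^2)=3h^3a^{p-1}t$. The first condition holds with room to spare:

\claim{1}{If $A,B$ are stable, $|A|\le a$, and every vertex in $B$ has at least $s$ neighbours in $A$, then $|B|\le k'$.}
The sets $A,B$ are disjoint, since $A$ is stable. For each $T\subseteq A$ with $|T|=p$, there exists $I\subseteq T$ such that fewer than $h$ vertices $v\in B$ satisfy $N(v)\cap T=I$; for otherwise $G[T\cup B]$ has an induced copy of $H$. For each $T$, fix one such $I$ and remove the corresponding vertices from $B$. This removes at most $ha^p$ vertices. By the Sauer--Shelah lemma, the remaining vertices $v\in B$ give at most $pa^{p-1}$ different sets $N(v)\cap A$. Each of these sets has size at least $s$, and so arises from fewer than $t$ vertices, since $G$ is $K_{s,t}$-free. Hence $|B|\le ha^{p-1}(a+t)\le k'$, and (1) holds.

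\claim{2}{If $A,B$ are stable and $|A|,|B|\ge k$, then $e(A,B)\le 2|A||B|/h^2$.}
Partition $A$ into at most $|A|/a+1$ sets of size at most $a$. Each part $A'$ satisfies $e(A',B)\le s|B|+k'|A'|$, by (1). Summing, and using that $s\le k'$, we obtain
$$\frac{e(A,B)}{|A||B|}\le \frac sa+\frac{s}{|A|}+\frac{k'}{|B|}\le\frac{3}{2h^2}.$$
So (2) holds.

\medskip
Some tree with $h$ vertices has $H$ as an induced subgraph, and $G$ has no induced copy of that tree. In a bipartite graph all neighbourhoods are stable; so by (2) and \ref{walk}, every non-null induced bipartite subgraph of $G$ has minimum degree less than $k$. Now let $A,B$ be any stable sets. Every edge of $G[A\cup B]$ joins $A\setminus B$ to $B\setminus A$, and so
$$e(A,B)\le (k-1)|A\cup B|+|A\cap B|\le k(|A|+|B|).$$
This completes the proof of \ref{sparse}.~\bbox

Hajebi and Spirkl~\cite{hs,hs2} showed that in a $K_{t,t}$-free graph, a family of small sets that pairwise touch has a hitting set of bounded stability number. We need a polynomial version for sparse graphs. The use of duality below is modelled on Alon's argument for piercing $d$-intervals~\cite{alon}; linear programming has also been applied to the Hajebi--Spirkl lemma by Chudnovsky and Rz\c{a}\.zewski~\cite{cr}.

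\begin{thm}\label{hit}
Let $G$ be $(h,s,k)$-sparse, and let $\mathcal P$ be a family of nonempty subsets of $V(G)$, each of size at most $b$, every two of which touch. Then some set $X$ with $\alpha(X)\le 2kb^2$ meets every member of $\mathcal P$.
\end{thm}
\Proof
We may suppose that $\mathcal P\ne\emptyset$. Choose weights $w(v)\ge0$ for $v\in V(G)$, and $\varepsilon$ as large as possible, such that every stable set has total weight at most $1$, and every member of $\mathcal P$ has total weight at least $\varepsilon$. By linear programming duality, there are numbers $\pi_P\ge 0$ for $P\in\mathcal P$, with sum $1$, and $\lambda_S\ge0$ for the stable sets $S$, with sum $\varepsilon$, such that
$$\sum_{P\ni v}\pi_P\le\sum_{S\ni v}\lambda_S$$
for each vertex $v$. By moving weight from sets $S$ to $S\setminus\{v\}$, we may arrange that equality holds for every $v$. Then $\sum_S\lambda_S|S|=\sum_P\pi_P|P|\le b$, and
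$$1\le\sum_{P,P'}\pi_P\pi_{P'}e(P,P')=\sum_{S,S'}\lambda_S\lambda_{S'}e(S,S')\le k\sum_{S,S'}\lambda_S\lambda_{S'}(|S|+|S'|)\le 2k\varepsilon b.$$
Let $X$ be the set of vertices $v$ with $w(v)\ge\varepsilon/b$. It meets every member of $\mathcal P$, and $\alpha(X)\le b/\varepsilon\le 2kb^2$. This completes the proof of \ref{hit}.~\bbox

\section{Producing closed sets}

In this section and in \ref{grow}, $H$ is a tree with $h\ge2$ vertices, $G$ is $H$-free and $(h,s,k)$-sparse, and $m=2hs$.

The proof of \ref{sss} in~\cite{sss} finds a vertex of small degree by counting edges. We cannot do that, because nearly all the edges of $G$ might lie in large cliques. Instead, we first reduce the search for $H$ to the search for one long induced path that avoids certain small sets. Then we show that the vertices reachable by such paths form a set that is difficult to leave.

We regard a path as a nonempty sequence of vertices, so it has a first and a last vertex, and $Qx$ denotes the sequence $Q$ followed by $x$. The next lemma is a version of the ``path-induced'' trees of~\cite{sss} in which the children of each vertex form a stable set.

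\begin{thm}\label{good}
There is a set of induced paths of $G$, called \emph{good} paths, such that
\begin{itemize}
\item every one-vertex path is good, and so is every initial subpath of a good path;
\item every good path has fewer than $h$ vertices; and
\item for each good path $Q$, the set of vertices $x$ such that $Qx$ is an induced path and is not good has stability number less than $h^2k$.
\end{itemize}
\end{thm}
\Proof
Call every induced path with $h$ vertices \emph{rich}. Recursively, call an induced path $Q$ with fewer vertices \emph{rich} if there is a stable set $S(Q)$ of size $h^2k$ such that $Qx$ is a rich induced path for every $x\in S(Q)$. Let the good paths be the induced paths that have no rich initial subpath (counting the path itself). All three statements follow, provided that no one-vertex path is rich.

Suppose that $v$ forms a rich path. Choose a root of $H$, and map it to $v$. We extend this to a random map $\phi$ that sends every path of $H$ starting at the root to a rich path. If the path from the root to $x$ has been mapped to $Q$, and $x$ has children, then $Q$ has fewer than $h$ vertices; map the children of $x$ independently and uniformly into $S(Q)$.

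Let $x,y\in V(H)$ be distinct. If one is an ancestor of the other, then $\phi(x),\phi(y)$ are distinct, and are adjacent exactly when $x,y$ are, since rich paths are induced. Otherwise, condition on the images of all proper ancestors of $x$ and of $y$. Then $\phi(x),\phi(y)$ are independent and uniform on stable sets of size $h^2k$, and so, by sparseness, they touch with probability at most $2/h^2$. Hence with positive probability $\phi$ gives an induced copy of $H$, a contradiction. This completes the proof of \ref{good}.~\bbox

We fix this set of good paths from now on. Let $Q=v_1\cdots v_j$ be good, and let $x\in N(v_j)$. If $x\notin V(Q)$, define $Q*x=v_1\cdots v_ix$, where $i$ is minimum such that $v_i$ is adjacent to $x$; this is an induced path. We say that $x$ is \emph{allowed} for $Q$ if $x\notin V(Q)$ and $Q*x$ is good. Let $U(Q)$ be the set of neighbours of $v_j$ that are not allowed for $Q$. Applying \ref{good} to each initial subpath of $Q$ gives
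$$\alpha(U(Q))\le j+j(h^2k-1)\le h^3k.$$

For $r\ge0$, an \emph{$r$-fan} is a sequence $F=(Q_1,\ldots,Q_m)$ of good paths such that
\begin{itemize}
\item $Q_1,\ldots,Q_m$ have the same last vertex, and each has more than $r$ vertices; and
\item the sets $A_1,\ldots,A_m$ are pairwise anticomplete, where $A_i$ consists of the first $r$ vertices of $Q_i$.
\end{itemize}
After their first $r$ vertices, the paths may overlap, and there may be edges between them. Let $V(F)$ be the union of their vertex sets; so $|V(F)|\le mh$. A set $Z$ \emph{contains} $F$ if $V(F)\subseteq Z$. A single vertex, repeated $m$ times, is a $0$-fan, and there is no $(h-1)$-fan.

Let $Y\subseteq Z\subseteq V(G)$. We say that $Y$ is \emph{$K$-closed in $Z$} if $Y\ne\emptyset$ and $\alpha(N(y)\cap(Z\setminus Y))\le K$ for every $y\in Y$. If a $K$-closed set meets a $K'$-closed set, their intersection is $(K+K')$-closed. Fans are useful because of the following.

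\begin{thm}\label{closure}
To each $r$-fan $F$ and each set $Z\subseteq V(G)$ containing $F$, we can assign a set $Y(F,Z)\subseteq Z$, in such a way that
\begin{itemize}
\item $Y(F,Z')\subseteq Y(F,Z)$ whenever $V(F)\subseteq Z'\subseteq Z$;
\item $Y(F,Z)$ is $mh^4k$-closed in $Z$; and
\item each vertex of $Y(F,Z)$ is the last vertex of a good path in $G[Z]$ that has at least $r+1$ vertices, the first $r+1$ of which belong to $V(F)$.
\end{itemize}
\end{thm}
\Proof
Let $F=(Q_1,\ldots,Q_m)$, with common last vertex $x_0$, and let $A_1,\ldots,A_m$ be as above. Their union $A$ induces a disjoint union of paths, and so is the union of two stable sets, each of size at most $mh=2h^2s$. Let $B$ be the set of vertices with at least $2s$ neighbours in $A$. By sparseness, $\alpha(B)\le 2k$.

Put $Q_i^0=Q_i$. A good path $x_0x_1\cdots x_j$ is \emph{safe} if, for $\ell=1,\ldots,j$ in turn, $x_\ell\notin B$ and $x_\ell$ is allowed for each of $Q_1^{\ell-1},\ldots,Q_m^{\ell-1}$; here we define $Q_i^\ell=Q_i^{\ell-1}*x_\ell$. Thus each $Q_i^\ell$ is a good path with last vertex $x_\ell$, and it depends only on $Q_i$ and $x_1,\ldots,x_\ell$. Let $Y(F,Z)$ be the set of last vertices of safe paths in $G[Z]$. It contains $x_0$, and the first statement of the theorem is clear. For the other two, let $R=x_0\cdots x_j$ be a safe path in $G[Z]$. Since $R$ is good, $j\le h-2$.

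Let $X$ be the union of $B$, $U(R)$, and the sets $U(Q_i^\ell)$ for $1\le i\le m$ and $0\le\ell\le j$. Then
$$\alpha(X)\le 2k+(1+m(h-1))h^3k\le mh^4k.$$
Let $x\in Z\setminus X$ be adjacent to $x_j$. Then $R*x$ is good, and equals $x_0\cdots x_\ell x$ for some $\ell\le j$. Since $x$ is adjacent to $x_\ell$ and is not in $X$, it is allowed for each of $Q_1^\ell,\ldots,Q_m^\ell$. So $R*x$ is safe, and $x\in Y(F,Z)$. This gives the second statement.

Since $x_1,\ldots,x_j\notin B$, they have in total fewer than $2sh=m$ neighbours in $A$. So for some $i$, none of them has a neighbour in $A_i$. By induction on $\ell$, each $Q_i^\ell$ begins with the first $r+1$ vertices of $Q_i$, and therefore $Q_i^j$ is the path required for the third statement. This completes the proof of \ref{closure}.~\bbox

\section{Growing a fan}

For nonempty $Z\subseteq V(G)$, let $\delta(Z)$ be the minimum of $\alpha(N(v)\cap Z)$ over all $v\in Z$. Thus $\da(G)$ is the maximum value of $\delta(Z)$.

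To make an $(r+1)$-fan, it is enough to find many pairwise anticomplete $r$-fans whose closed sets have a common vertex. We will study the largest such collections. If they are too small, we will find a closed set in which every two of them touch, and then use \ref{hit} to destroy them all by deleting a set of small stability number.

\begin{thm}\label{grow}
Let $r,d\ge0$, and suppose that every nonempty set $Z$ with $\delta(Z)\ge d$ contains an $r$-fan. Then every nonempty set $Z_0$ with $\delta(Z_0)\ge d+2m^5h^5k$ contains an $(r+1)$-fan.
\end{thm}
\Proof
Put $b=m^2h$, $M=m^2h^4k$ and $L=2bM$; thus $\delta(Z_0)\ge d+mL$. Suppose that $Z_0$ contains no $(r+1)$-fan.

For $Z\subseteq Z_0$, a \emph{cluster in $Z$} is a nonempty set $\CC$ of $r$-fans contained in $Z$, with pairwise anticomplete vertex sets, such that
$$Y(\CC,Z)=\bigcap_{F\in\CC}Y(F,Z)$$
is nonempty. Let $V(\CC)$ be the union of the vertex sets of its members. Let $j(Z)$ be the largest size of a cluster in $Z$, or zero if there is none. If $Z'\subseteq Z$, then by \ref{closure} every cluster in $Z'$ is a cluster in $Z$, and so $j(Z')\le j(Z)$.

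\claim{1}{$j(Z_0)\le m$.}
Suppose that $F_1,\ldots,F_{m+1}$ are distinct members of a cluster $\CC$ in $Z_0$, and let $z\in Y(\CC,Z_0)$. The sets $V(F_i)$ are disjoint, so we may assume that $z\notin V(F_i)$ for $1\le i\le m$. For each such $i$, \ref{closure} gives a good path in $G[Z_0]$ with last vertex $z$, whose first $r+1$ vertices belong to $V(F_i)$. It has more than $r+1$ vertices, since $z\notin V(F_i)$. These $m$ paths form an $(r+1)$-fan, a contradiction. So (1) holds.

\medskip
Choose a nonempty set $Z\subseteq Z_0$ with $\delta(Z)\ge d+j(Z)L$, and subject to that with $j(Z)$ minimum. (By (1), $Z_0$ is a candidate.) Write $j=j(Z)$. Since $\delta(Z)\ge d$, the set $Z$ contains an $r$-fan, and so $1\le j\le m$.

For the rest of the proof, ``closed'' means closed in $Z$. A cluster $\CC$ in $Z$ is \emph{full} if it has size $j$, and then we write $Y(\CC)$ for $Y(\CC,Z)$. For each full cluster $\CC$, we have $|V(\CC)|\le b$; and $Y(\CC)$ is $M$-closed, being a nonempty intersection of at most $m$ sets that are $mh^4k$-closed.

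\claim{2}{Let $W$ be $K$-closed, and let $X\subseteq V(G)$, where $K+\alpha(X)<L$. Then there is a full cluster $\CC$ with $V(\CC)\subseteq W\setminus X$ and $Y(\CC)\cap W\ne\emptyset$.}
Let $Z'=W\setminus X$. Every $v\in W$ satisfies
$$\alpha(N(v)\cap Z')\ge\delta(Z)-K-\alpha(X)>d+(j-1)L\ge0.$$
So $Z'$ is nonempty, and $\delta(Z')\ge d+(j-1)L$. The choice of $Z$ now implies that $j(Z')=j$. Let $\CC$ be a cluster in $Z'$ of size $j$. It is a full cluster, and the nonempty set $Y(\CC,Z')$ is a subset of both $Y(\CC)$ and $W$. So (2) holds.

\claim{3}{If $\CC,\CC'$ are full clusters and $Y(\CC)$ meets $Y(\CC')$, then $V(\CC)$ and $V(\CC')$ touch.}
Otherwise $\CC\cup\CC'$ would be a cluster in $Z$ of size $2j>j$. So (3) holds.

\medskip
For a full cluster $\CC$, let $\mathcal W(\CC)$ be the family of all $M$-closed sets that meet $Y(\CC)$.

\claim{4}{If $\CC,\CC'$ are full clusters and $V(\CC')\subseteq Y(\CC)$, then $\mathcal W(\CC')\subseteq\mathcal W(\CC)$.}
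Suppose that some $M$-closed set $W$ meets $Y(\CC')$ and is disjoint from $Y(\CC)$. Then $W'=W\cap Y(\CC')$ is $2M$-closed, and is disjoint from $V(\CC')$. Let $X$ be the set of vertices in $W'$ with a neighbour in $V(\CC')$. Every vertex of $V(\CC')$ belongs to the $M$-closed set $Y(\CC)$, and $W'\subseteq Z\setminus Y(\CC)$; so $\alpha(X)\le bM$. Since $(b+2)M<L$, (2) gives a full cluster $\CC''$ with $V(\CC'')\subseteq W'\setminus X$ such that $Y(\CC'')$ meets $W'$. But then $Y(\CC'')$ meets $Y(\CC')$, while $V(\CC'')$ and $V(\CC')$ are anticomplete, contrary to (3). So (4) holds.

\medskip
Choose a full cluster $\CC$ with $\mathcal W(\CC)$ minimal. Let $\mathcal P$ be the family of all sets $V(\CC')$ such that $\CC'$ is a full cluster and $V(\CC')\subseteq Y(\CC)$. If $\CC',\CC''$ are two such clusters, then $\mathcal W(\CC')=\mathcal W(\CC)=\mathcal W(\CC'')$, by (4) and minimality. Since $Y(\CC'')$ itself belongs to $\mathcal W(\CC'')$, it follows that $Y(\CC'')$ meets $Y(\CC')$. So by (3), every two members of $\mathcal P$ touch.

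By \ref{hit}, some set $X$ with $\alpha(X)\le 2kb^2\le bM$ meets every member of $\mathcal P$. But $M+bM<L$, and so (2), applied to $Y(\CC)$ and $X$, gives a member of $\mathcal P$ disjoint from $X$, a contradiction. This completes the proof of \ref{grow}.~\bbox

By iterating, we obtain:

\begin{thm}\label{technical}
Let $H$ be a tree with $h\ge2$ vertices. If $G$ is $H$-free and $(h,s,k)$-sparse, then $\da(G)\le 64h^{11}s^5k$.
\end{thm}
\Proof
Let $\Delta=2m^5h^5k=64h^{10}s^5k$. Every nonempty set contains a $0$-fan. By \ref{grow} and induction on $r$, every nonempty set $Z$ with $\delta(Z)\ge r\Delta$ contains an $r$-fan. There is no $(h-1)$-fan, and so $\da(G)<(h-1)\Delta$. This completes the proof of \ref{technical}.~\bbox

Now we can prove \ref{Kst}, and hence \ref{main}, with an explicit constant:

\begin{thm}\label{main2}
Let $H$ be a forest, with a bipartition in which one part has $p\ge1$ vertices, and let $h=|H|+1$. If $1\le s\le t$, and $G$ is $H$-free and $K_{s,t}$-free, then
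$$\da(G)\le 384h^{16}(2h^2)^{p-1}s^{p+4}t.$$
\end{thm}
\Proof
By \ref{sparse}, $G$ is $(h,s,k)$-sparse, where $k=6h^5(2h^2s)^{p-1}t$. Add a vertex to $H$ with one neighbour in each component. This makes a tree $H'$ with $h$ vertices, and $G$ is $H'$-free; so the bound follows from \ref{technical}.~\bbox

\noindent{\bf Proof of \ref{bip}.}\ \
Let $h=|H|$; we may suppose that $h\ge2$. Put $s=2D$ and $k=4h^2D$. For all stable sets $A,B$, the graph $G[A\cup B]$ is bipartite, and so
$$e(A,B)\le D|A\cup B|+|A\cap B|\le D(|A|+|B|).$$
In particular, if every vertex in $B$ has at least $2D$ neighbours in $A$, then $|B|\le|A|$. Since $2h^2s=k$, it follows that $G$ is $(h,s,k)$-sparse. By \ref{technical}, $\da(G)\le 64h^{11}(2D)^5\cdot4h^2D=(2h)^{13}D^6$.~\bbox

\section{Excluding $K_{t,t}$ as a subgraph}

Next we prove \ref{ordinary}. In view of \ref{walk}, it is enough to handle two large sets with many edges between them. We follow the three steps of Hunter, Milojevi\'c, Sudakov and Tomon~\cite{hmst}: apply dependent random choice, find a stable set to represent one colour class of $H$, and embed the other class greedily. The main saving is in the second step, where a direct count replaces their hypergraph cleaning argument.

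\begin{thm}\label{dense}
Let $H$ be a tree with $h\ge5$ vertices, and let $0<\varepsilon<1$. For every sufficiently large integer $c$, the following holds for all $t\ge1$. If $G$ is $H$-free and has no $K_{t,t}$ subgraph, and $A,B\subseteq V(G)$ both have size $n=ct^{h-2}$, then fewer than $\varepsilon n^2$ pairs in $A\times B$ are adjacent.
\end{thm}
\Proof
Let $V_1,V_2$ be the colour classes of $H$, with sizes $p\le q$ respectively. Then $q\ge3$, and so $n\ge ct^{p+1}$. Put $\eta=\varepsilon^{p(p+1)}$. We take $c$ so large that, for all $t\ge1$,
$$\varepsilon n^{p/(p+1)}-1\ge 4p(9t)^p\qquad\text{and}\qquad \eta n\ge q(3t)^{h-2}.$$
Suppose that at least $\varepsilon n^2$ pairs in $A\times B$ are adjacent.

\claim{1}{There exists $X\subseteq A$ with $|X|\ge4p(9t)^p$, such that every nonempty subset of $X$ of size at most $p$ has at least $\eta n$ common neighbours.}
Choose $\ell\ge1$ minimum with $\varepsilon^\ell\le n^{-1/(p+1)}$. Pick $\ell$ vertices of $B$ independently and uniformly, and let $X_0$ be the set of their common neighbours in $A$. By convexity, the expectation of $|X_0|$ is at least $\varepsilon^\ell n\ge\varepsilon n^{p/(p+1)}$. There are at most $n^p$ nonempty subsets of $A$ of size at most $p$. Each of them that has fewer than $\eta n$ common neighbours is included in $X_0$ with probability at most $\eta^\ell\le n^{-p}$. Delete one vertex from each such subset of $X_0$. The expected number of vertices left is at least $\varepsilon n^{p/(p+1)}-1$, and so (1) holds.

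\medskip
Say that a vertex $x$ is \emph{bad} for a set $W$ if $|W|\ge3t$ and fewer than $|W|/(3t)$ vertices of $W$ do not touch $x$. Fewer than $t$ vertices are bad for any given $W$, since $t$ of them would have at least $|W|-|W|/3-t\ge t$ common neighbours.

For $I\subseteq T\subseteq X$, let $W(I,T)$ be the set of vertices $v\notin T$ with $N(v)\cap T=I$, where if $I=\emptyset$ we also require that $v\in X$. Thus for $x\in X\setminus T$, the set $W(I,T\cup\{x\})$ consists of the vertices in $W(I,T)$ that do not touch $x$. For $|T|\le p$, let $\beta(T)$ be the set of vertices that are bad for some $W(I,T')$ with $I\subseteq T'\subseteq T$. Then $|\beta(T)|\le3^pt$.

Call $T\subseteq X$ \emph{free} if it is stable, $|T|\le p$, and no $x\in T$ belongs to $\beta(T\setminus\{x\})$. Subsets of free sets are free. If $T$ is free and $I\subseteq T$, then by adding the vertices of $T\setminus I$ to $I$ one at a time, we see that
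$$|W(\emptyset,T)|\ge \frac{|X|}{(3t)^{|T|}},\qquad\text{and}\qquad |W(I,T)|\ge\frac{\eta n}{(3t)^{p-1}}\ge q(3t)^{q-1}\quad\text{if }I\ne\emptyset.$$
(By (1) and the choice of $c$, the current set has size at least $3t$ before each step.)

\claim{2}{There is a free set of size $p$.}
For $1\le j\le p$, let $g_j$ be the number of sequences $(x_1,\ldots,x_j)$ of distinct, pairwise nonadjacent vertices of $X$ such that $\{x_1,\ldots,x_{j-1}\}$ is free. Let $f_j$ be the number of these for which $\{x_1,\ldots,x_j\}$ is free, and put $f_0=g_0=1$. We show by induction that $f_j\ge g_j/2>0$. From the bound on $|W(\emptyset,T)|$,
$$g_j\ge f_{j-1}|X|/(3t)^{j-1}\ge 4p3^ptf_{j-1}>0.$$
A sequence counted by $g_j$ and not by $f_j$ has a term that belongs to $\beta(T)$, where $T$ is the set of its other terms. Deleting this term leaves a sequence counted by $g_{j-1}$, because subsets of free sets are free. Hence
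$$g_j-f_j\le p3^ptg_{j-1}\le 2p3^ptf_{j-1}\le g_j/2.$$
So (2) holds.

\medskip
Let $T$ be a free set of size $p$, and identify it with $V_1$. For each $y\in V_2$, let $W_y=W(N_H(y),T)$; this has size at least $q(3t)^{q-1}$, since $y$ has a neighbour in $H$. We choose a vertex from each of these sets in turn. Suppose that $i\ge2$ sets remain, each of size at least $q(3t)^{i-1}$. Fewer than $qt$ vertices are bad for one of them, so we can choose a vertex in the first that is bad for none of the others. Remove from the other sets all vertices that touch it; each still has size at least $q(3t)^{i-2}$. When one set remains, choose any of its vertices. The chosen vertices are distinct and pairwise nonadjacent, and together with $T$ they induce a copy of $H$, a contradiction. This completes the proof of \ref{dense}.~\bbox

\noindent{\bf Proof of \ref{ordinary}.}\ \
Let $h=|H|$, and apply \ref{dense} with $\varepsilon=1/h^2$, taking $c\ge h^2$. If $|A|=|B|=n$, then $e(A,B)\le n^2/h^2+n\le2n^2/h^2$. By averaging over subsets of size $n$, we have $e(A,B)\le2|A||B|/h^2$ whenever $|A|,|B|\ge n$. By \ref{walk}, no non-null induced subgraph of $G$ has minimum degree at least $n$. So $\partial(G)<ct^{h-2}$.~\bbox

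\section{Lower bounds}

It remains to justify the lower bounds stated in the introduction. They come from the usual deletion method; dense random graphs are used for the same purpose in~\cite{hmst}.

\begin{thm}\label{lower}
Let $H$ be a tree with $h$ vertices and with colour classes of sizes $q\ge p\ge1$, and let $\theta>0$. For all sufficiently large $t$:
\begin{itemize}
\item if $\theta<(h-2)/2$, some $H$-free graph $G$ with no $K_{t,t}$ subgraph has $\partial(G)\ge t^\theta$;
\item if $\theta<(p-1)(q-1)/(h-1)$, there is such a graph that is bipartite, and so has $\da(G)\ge t^\theta$.
\end{itemize}
\end{thm}
\Proof
Let $n=\lceil4t^\theta\rceil$. In the first case let $G_0=K_{4n}$ and $\mu=\binom{h-1}{2}$, and in the second let $G_0=K_{2n,2n}$ and $\mu=(p-1)(q-1)$. In both cases $\theta<\mu/(h-1)$. Delete each edge of $G_0$ independently with probability $\rho=8^{-h}n^{-(h-1)/\mu}$.

A copy of $H$ in $G_0$ becomes induced only if $\mu$ specified edges are deleted. So the expected number of induced copies is at most $(4n)^h\rho^\mu\le n/2$, and with probability at least $1/2$ there are at most $n$ of them. The probability that some $K_{t,t}$ subgraph survives is at most $(4n)^{2t}\exp(-\rho t^2)$. This tends to zero, because $\rho t$ grows like a positive power of $t$. Also, with probability tending to one, at most $n^2$ edges are deleted.

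Fix an outcome with all three properties, and delete a vertex from each induced copy of $H$. The remaining vertices span at least $2n^2$ edges of $G_0$, and at least $n^2$ of these survive. There are at most $4n$ vertices, so the degeneracy is at least $n/4\ge t^\theta$. This completes the proof of \ref{lower}.~\bbox

The number $(p-1)(q-1)/(p+q-1)$ exceeds $(p-2)/2$ for all $q\ge p$, and tends to $p-1$ as $q$ grows. So the best exponent for $\alpha$-degeneracy is governed by the smaller colour class of the tree, while for degeneracy it is governed by the total number of vertices.

\end{document}
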